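\documentclass[pre,floats]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{\hat{\bf n}}
\newcommand{\sab}{\sigma_{\alpha\beta}}
\newcommand{\muab}{\mu_{\alpha\beta}}
\newcommand{\rab}{\rho_{\alpha\beta}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cW}{{\cal W}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\mathop{\rm sgn}}

\begin{document}
\title{Convergent Upper and Lower Bounds on the Flow of Fluid Mixtures
in Nanospaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic model of confined mixtures of Marconi and Melchionna
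[J. Chem. Phys. 134, 064118 (2011)] approximates the revised Enskog equation
with an unknown error, and so do its successors. We remove this limitation for
the steady linear flow of hard spheres along a slit, or along a straight pore of
any convex cross section. We first show that the Enskog dissipation is an exact
sum of squares, each containing finitely many velocity moments. From this
identity we construct two hierarchies of non-local moment equations without
adjustable parameters. We prove that at every order they bound the permeability
matrix of the full Enskog equation from below and from above, and that both
converge monotonically to it. The number of species, the masses, the diameters
and the packing fraction are arbitrary. The lowest equations contain the drag
and viscous forces of Marconi and Melchionna. Finally, we obtain the exact
asymptotic permeability of a species that barely fits into a slit. If $\delta$
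is its free gap, the permeability vanishes as $\delta^2\ln(1/\delta)$ for
diffuse walls and as $\delta^2$ for bounce-back walls, with explicit amplitudes,
instead of following the Poiseuille law $\delta^3$.
\end{abstract}

\maketitle

\section{Introduction}

Pores a few molecular diameters wide can separate the components of a fluid.
Their performance is summarized by a matrix of permeabilities, which gives the
flow rate of each species produced by a force on each species \cite{Bocquet}.
At this scale the fluid is layered and momentum is exchanged over distances
comparable with the pore width, so the matrix cannot be inferred from bulk
coefficients.

For hard spheres the standard microscopic description is the revised Enskog
theory (RET) \cite{vBE,Maynar}. Its bulk transport coefficients are well known
\cite{Lopez}, but in a pore it is usually simplified \cite{LADM,Pozhar}.
Marconi and Melchionna (MM) \cite{MM} extended to mixtures the kinetic model of
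Dufty, Santos and Brey \cite{DSB}. They evaluated the collisional momentum
transfer with local Maxwellians, which gives self-consistent drag and viscous
forces, and replaced the rest of the collision operator by a relaxation term
with a free frequency $\omega$. They then computed flow rates and selectivities
in slits. The model does not tell how far these results are from those of the
RET, or on which side.

The same is true of later relaxation models \cite{Stabilized,Busuioc} and
moment closures \cite{Struchtrup}, whose accuracy is assessed case by case. The
full Enskog equation has also been solved numerically for one-component channel
flows \cite{Wu,Hattori}. For linear kinetic equations with local collisions,
Grad's Hermite expansion is known to converge under regularity assumptions
\cite{Sarna}, but it does not enclose the exact flow rate.

Enclosures call for variational methods. Cercignani's principle for the
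linearized Boltzmann equation with walls \cite{Cercignani} is in general only a
stationarity principle. Extremum principles follow from splitting the
distribution into parts even and odd in the velocity, as is done in neutron and
radiative transport \cite{Vladimirov,Ackroyd,Egger}, and we borrow this device.
Two-sided bounds are known in that field \cite{Ackroyd}, for free molecular flow
\cite{Cole} and for bulk transport coefficients \cite{Jensen}. The obstacle in
the RET is that both extremum principles contain the inverse of the collision
operator, which is non-local in position as well as in velocity and is not
known.

Here we replace this inverse by upper bounds that involve finitely many moments
and become exact in the limit. The outcome is a pair of hierarchies with the
same ingredients as the MM equations, namely a finite set of fields coupled by
integrals over contact spheres. Their permeability matrices obey
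\[
K_1^-\le K_2^-\le\dots\le K\le\dots\le K_2^+\le K_1^+,
\qquad K_N^\pm\to K,
\]
where $K$ is the matrix of the full RET. No expansion in gradients, density or
Knudsen number is made, and the bounds contain no unknown constant. To our
knowledge no such enclosure was available for the Enskog equation in a pore,
even for one component. We work to first order in the driving force. This is
the regime of the slit simulations of MM, where the load is
$10^{-6}k_BT/\sigma_{AA}$.

In Sec.~\ref{kinetic} we linearize the RET about the confined equilibrium state
and give its variational form. Section~\ref{simplified} contains the two
hierarchies and the main theorem. In Sec.~\ref{slit} we write out the lowest
equations for a slit and derive the permeability near the sieving threshold.
Section~\ref{conclusions} gives conclusions and perspectives. Three appendices
contain the remaining proofs.

\section{Kinetic equations for the confined mixture}
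\label{kinetic}

We set $k_BT=1$ and consider $M$ species of hard spheres with masses $m_\alpha$,
reduced masses $\muab$ and contact distances
$\sab=(\sigma_{\alpha\alpha}+\sigma_{\beta\beta})/2$. The label $A$ denotes a
species of smallest diameter. The pore runs along $z$ and its cross section is a
bounded open convex set $\Sigma\subset\mathbb R^d$, with $d=1$ for a slit and
$d=2$ for a cylinder. The centers of species $\alpha$ occupy the set
$\Sigma_\alpha$ of points $x\in\Sigma$ farther than $\sigma_{\alpha\alpha}/2$
from the wall. These sets are convex and contained in $\Sigma_A$, and we assume
that they are not empty.

A \emph{contact} consists of two species, a point $x\in\Sigma_\alpha$ and a unit
vector $\bk\in\mathbb R^3$ such that $x'=x+\sab\bk_\perp\in\Sigma_\beta$. The
symbol $\perp$ denotes projection on $\mathbb R^d$. The equilibrium state enters
through the profiles $n_\alpha(x)$ and the pair densities at contact,
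$\rab(x,\bk)=n_\alpha(x)n_\beta(x')g_{\alpha\beta}$. We assume throughout:

(E1) The $n_\alpha$ are Lipschitz, and $n_\alpha$ and $\rab$ lie between two
positive constants.

(E2) $\rab(x,\bk)=\rho_{\beta\alpha}(x',-\bk)$, and $\rab$ is even in $k_z$
(and in $k_y$ for a slit).

(E3) The Born--Green--Yvon equation holds:
\be
\nabla n_\alpha(x)=-\sum_\beta\sab^2\int d\bk\,\bk\,\rab(x,\bk).
\label{bgy}
\ee

These are properties of the exact correlations in a state with the symmetries of
the pore. For an approximate symmetric $g_{\alpha\beta}$, such as the
Fischer--Methfessel one used by MM, Eq.~(\ref{bgy}) says that $n_\alpha$ is a
stationary profile of the kinetic equation. Below, $c$ and $C$ are positive
constants that may change from line to line.

\subsection{Macroscopic variables and wall conditions}

Let a weak constant force $F_\alpha$ act along $z$ on species $\alpha$. We write
$f_\alpha=n_\alpha\phi_\alpha(\vv)[1+h_\alpha(x,\vv)]$, where $\phi_\alpha$ is
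the normalized Maxwellian, and denote Maxwellian averages by $\av{\cdot}$. By
reflection symmetry the linear response $h$ is odd in $v_z$. It therefore leaves
the densities and $g_{\alpha\beta}$ unchanged. The flow rates and the
permeability matrix are defined by
\be
Q_\alpha=\int dx\,n_\alpha\av{v_zh_\alpha}=\sum_\beta K_{\alpha\beta}F_\beta .
\ee

We split $h=p+q$, with $p$ \emph{odd} and $q$ \emph{even} under $\vv\to-\vv$.
The part $p$ carries the flow and $q$ carries the kinetic shear stress. Suppose
that the wall bounces a particle back with probability $b_\alpha$ and otherwise
re-emits it diffusely. Since the incident flux is unperturbed, re-emitted
particles have $h_\alpha(\vv)=b_\alpha h_\alpha(-\vv)$. With $\bn$ the outward
normal, this reads
\be
q_\alpha=\kappa_\alpha\sgn(\vv\cdot\bn)\,p_\alpha
\quad\hbox{on }\partial\Sigma_\alpha ,
\label{wall}
\ee
where $\kappa_\alpha=(1+b_\alpha)/(1-b_\alpha)$. Diffuse walls have
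$\kappa_\alpha=1$. The bounce-back rule of MM is $\kappa_\alpha=\infty$, which
means $p_\alpha=0$. We allow any $\kappa_\alpha\in(0,\infty]$. In a slit this
includes Maxwell's law with accommodation coefficient $a$, for which
$\kappa=a/(2-a)$.

\subsection{Balance equations}

At a contact, let $\vv$ and $\ww$ be the two velocities and let
$s=\bk\cdot(\vv-\ww)$. The collision
\be
\bar\vv=\vv-\frac{2\muab}{m_\alpha}s\bk,\qquad
\bar\ww=\ww+\frac{2\muab}{m_\beta}s\bk
\ee
reverses $s$ and preserves the Maxwellian measure. We put
$\hat h=h_\alpha(x,\vv)+h_\beta(x',\ww)$ and call $\hat h_+$ and $\hat h_-$ its
parts symmetric and antisymmetric under the collision. We also use
\be
(h,\psi)=\sum_\alpha\int dx\,n_\alpha\av{h_\alpha\psi_\alpha},\qquad
\int d\Gamma=\frac12\sum_{\alpha\beta}\sab^2\int dx\,d\bk\,\rab .
\ee

Multiply the RET by a test function $\psi$ odd in $v_z$ and integrate.
Collisions occur at the rate $(|s|+s)/2$ and change $\hat\psi$ by
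$-2\hat\psi_-$. To first order the collision term is therefore
\[
-\int d\Gamma\av{(|s|+s)\hat h\hat\psi_-}
=-\int d\Gamma\av{|s|\hat h_-\hat\psi_-+s\hat h_+\hat\psi_-}.
\]
The streaming term is $(\vv\cdot\nabla h,\psi)$ plus
\be
\sum_\alpha\int dx\,\nabla n_\alpha\cdot\av{\vv h_\alpha\psi_\alpha}
=-\int d\Gamma\av{s\hat h\hat\psi}
=-\int d\Gamma\av{s\hat h_+\hat\psi_-+s\hat h_-\hat\psi_+}.
\label{bgyweak}
\ee
The first equality follows from (E2), (E3) and $\av h=\av\psi=0$. The steady
linearized RET is thus
\be
\cA(h,\psi)+\cD(h,\psi)=\ell(\psi)\quad\hbox{for all }\psi,
\label{ret}
\ee
where $\ell(\psi)=(Fv_z,\psi)$ and
\be
\cD(h,\psi)=\int d\Gamma\av{|s|\hat h_-\hat\psi_-},\qquad
\cA(h,\psi)=(\vv\cdot\nabla h,\psi)-\int d\Gamma\av{s\hat h_-\hat\psi}.
\label{forms}
\ee
The dissipative form $\cD$ couples only functions of equal parity, and the
reversible form $\cA$ only functions of opposite parity. For a uniform
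translation, $p_0=m_\alpha v_z$, we have $\cD(p_0,\cdot)=\cA(p_0,\cdot)=0$. We
write $\cD(h)=\cD(h,h)$, and similarly for other forms.

Let $X$ be the space of functions odd in $v_z$ with finite norm
\[
\|h\|^2=\sum_\alpha\int dx\,\av{(1+|\vv|)h_\alpha^2}.
\]
Both collision integrals in Eq.~(\ref{forms}) are bounded on $X$. Let $G$ be the
subspace on which
$\sum_\alpha\int dx\,\av{(\vv\cdot\nabla h_\alpha)^2/(1+|\vv|)}$ is also finite,
with this quantity added to the squared norm. Members of $G$ have boundary
values along almost every chord. We define
\be
\cW(p)=\sum_\alpha\kappa_\alpha\oint n_\alpha\av{|\vv\cdot\bn|p_\alpha^2},\qquad
\cW^*(q)=\sum_\alpha\kappa_\alpha^{-1}\oint n_\alpha\av{|\vv\cdot\bn|q_\alpha^2}.
\ee
If $\kappa_\alpha=\infty$, the corresponding terms are omitted and $p_\alpha$ is
required to vanish on the wall. The space $\cP$ consists of the odd $p\in G$
with $\cW(p)<\infty$, and $\cQ$ of the even $q\in G$ with $\cW^*(q)<\infty$.
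Their norms include these wall terms. Integration along chords and
Eq.~(\ref{bgyweak}) give Green's formula on $\cP\times\cQ$,
\be
\cA(p,q)+\cA(q,p)=\cB(p,q)\equiv
\sum_\alpha\oint n_\alpha\av{\vv\cdot\bn\,p_\alpha q_\alpha}.
\label{green}
\ee

\subsection{Variational form}

Uniform translation is the only perturbation that collisions do not damp.

\medskip\noindent{\bf Lemma 1.}
{\it Let $U(h)$ be the mean of $\av{v_zh_A}$ over $\Sigma_A$. Then
$\cD(h)\ge c\,\|h-U(h)p_0\|^2$ on $X$. The constant depends only on the masses,
the diameters, $\Sigma_A$ and the bounds in {\rm(E1)}.}
\medskip

The proof is in Appendix~\ref{appgap}. For a bounded linear functional $\Lambda$
on $X$ we put
\be
\cD^*(\Lambda)=\sup_{h\in X}\,[2\Lambda(h)-\cD(h)].
\label{dual}
\ee
By Lemma 1 this is finite exactly when $\Lambda(p_0)=0$, and it is then
comparable with $\|\Lambda\|^2$. We define
\begin{align}
\cE(p)&=\cD(p)+\cW(p)+\cD^*\bigl(\cA(p,\cdot)\bigr),\qquad
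J^-(p)=2\ell(p)-\cE(p),\label{jminus}\\
J^+(q)&=\cD(q)+\cW^*(q)+\cD^*\bigl(\ell-\cA(q,\cdot)\bigr).\label{jplus}
\end{align}

\medskip\noindent{\bf Proposition 1.}
{\it The form $\cE$ is equivalent to the squared norm of $\cP$. Equations
{\rm(\ref{wall})} and {\rm(\ref{ret})} have exactly one solution $h=p+q$ with
$p\in\cP$ and $q\in\cQ$. The matrix $K$ is symmetric and positive definite, and}
\be
F\cdot KF=J^-(p)=\max_\cP J^-=J^+(q)=\min_\cQ J^+ .
\label{principle}
\ee

This is the Enskog counterpart of the parity principles of
Refs.~\cite{Vladimirov,Ackroyd,Egger}, and it is proved in
Appendix~\ref{appvar}. It cannot be used as it stands, because $\cD^*$ is
unknown even on the simplest trial function. Restricting the supremum
(\ref{dual}) to polynomials, as a Galerkin method does, underestimates $\cD^*$
and spoils both inequalities. We need to overestimate it.

\section{Simplified kinetic models with guaranteed error}
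\label{simplified}

\subsection{Decomposition of the interaction term into a sum of squares}

At a contact we rotate the six standard Gaussian variables
$(\sqrt{m_\alpha}\,\vv,\sqrt{m_\beta}\,\ww)$ into $\xi=\sqrt{\muab}\,s$ and five
variables $\chi$. The latter are the four components orthogonal to $\bk$ and
$\bk\cdot(m_\alpha\vv+m_\beta\ww)/\sqrt{m_\alpha+m_\beta}$. A collision is then
the reflection $\xi\to-\xi$.

Let $e_a(\chi)$ be the orthonormal Hermite polynomials, of degree $|a|$, and let
$L_j$ be the Laguerre polynomials. The substitution $t=\xi^2/2$ turns
$|\xi|e^{-\xi^2/2}d\xi$ into $e^{-t}dt$. Hence the products
$Y_{ja}=L_j(\xi^2/2)e_a(\chi)$ form a complete orthogonal system of functions
even in $\xi$ for the weight $|\xi|$, with $\av{|\xi|Y_{ja}^2}=\sqrt{2/\pi}$.
Parseval's identity for the function $\sgn(\xi)\hat h_-$ gives
\be
\cD(h)=\int d\Gamma\sum_{j,a}\cM_{ja}(h)^2,\qquad
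\cM_{ja}(h)=\Bigl(\frac{\pi}{2\muab}\Bigr)^{1/4}
\av{\xi L_j(\xi^2/2)\,e_a(\chi)\,\hat h}.
\label{squares}
\ee
The modulus $|s|$ has disappeared. Each $\cM_{ja}$ is an explicit combination of
the velocity moments of $h_\alpha(x)$ and $h_\beta(x')$ of degree at most
$2j+|a|+1$. The truncated sums
\be
\cD_N(h)=\int d\Gamma\sum_{2j+|a|+1\le N}\cM_{ja}(h)^2
\ee
depend only on moments of degree at most $N$. They satisfy
$\cD_N\le\cD_{N+1}\le\cD$ for \emph{every} $h$, whatever its higher moments.
Defining $\cD_N^*$ as in Eq.~(\ref{dual}), we obtain
\be
\cD_N^*\ge\cD_{N+1}^*\ge\cD^* .
\label{order}
\ee
For example, if $h$ has degree at most two, then $\hat h_-$ is linear in $\xi$,
and the ratios $\cD_N/\cD$ for $N=2,4,6$ are $\pi/4$, $5\pi/16$ and $81\pi/256$.
These are about $0.785$, $0.982$ and $0.994$.

The reversible form needs no truncation, since it contains $s$ and not $|s|$. If
$h$ is a polynomial of degree $i$ in the velocity, then $\vv\cdot\nabla h$ and
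$s\hat h_-$ are polynomials of degree at most $i+1$. Thus $\cA(h,\psi)$ depends
only on the moments of $\psi$ of degree at most $i+1$.

\subsection{The two hierarchies}

Let $\cP_N\subset\cP$ consist of the polynomials in $\vv$ of degree at most
$2N-1$, and $\cQ_N\subset\cQ$ of those of degree at most $2N$, with coefficients
in the Sobolev space $H^1(\Sigma_\alpha)$. We define
\begin{align}
J_N^-(p)&=2\ell(p)-\cD(p)-\cW(p)-\cD_{2N}^*\bigl(\cA(p,\cdot)\bigr),
&F\cdot K_N^-F&=\sup_{\cP_N}J_N^-,\label{lower}\\
J_N^+(q)&=\cD(q)+\cW^*(q)+\cD_{2N+1}^*\bigl(\ell-\cA(q,\cdot)\bigr),
&F\cdot K_N^+F&=\inf_{\cQ_N}J_N^+.\label{upper}
\end{align}
Problem (\ref{lower}) involves only moments of degree at most $2N$, and problem
(\ref{upper}) only moments of degree at most $2N+1$. Their stationarity
conditions are finite linear systems for functions of $x$ alone. All
coefficients are elementary Gaussian integrals multiplied by $n_\alpha$ or
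$\rab$.

\medskip\noindent{\bf Theorem 1.}
{\it Under {\rm(E1)--(E3)}, and for any $\kappa_\alpha\in(0,\infty]$,
Eqs.~{\rm(\ref{lower})} and {\rm(\ref{upper})} define finite symmetric matrices.
In the sense of quadratic forms,}
\be
0<K_N^-\le K_{N+1}^-\le K\le K_{N+1}^+\le K_N^+\quad(N\ge1),\qquad
\lim_{N\to\infty}K_N^\pm=K .
\label{main}
\ee

The proof is given in the next subsection. We first note how the theorem is
used. Put $\bar K=(K_N^++K_N^-)/2$ and $\Delta=K_N^+-K_N^-$. Since
$-\Delta/2\le K-\bar K\le\Delta/2$, any combination of flow rates with weights
$r\in\mathbb R^M$ obeys
\be
|r\cdot Q-r\cdot\bar KF|\le\frac12\sqrt{(r\cdot\Delta r)(F\cdot\Delta F)} .
\ee
This encloses each $Q_\alpha$, as well as the numerator and denominator of the
selectivity $(Q_B-Q_A)/(Q_A+Q_B)$ studied by MM.

The profiles are controlled too. If $p$ is the exact odd part, then
$\cE(p-\tilde p)=J^-(p)-J^-(\tilde p)$. For any $\tilde p\in\cP_N$ and
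$\tilde q\in\cQ_N$, Eqs.~(\ref{principle}) and (\ref{order}) give
\be
\cE(p-\tilde p)\le J_N^+(\tilde q)-J_N^-(\tilde p).
\ee
The velocity profiles of the lower hierarchy therefore converge in mean square.

The spatial equations need not be solved exactly to obtain a bound. Any trial
fields may be used, and any amplitudes $y_{ja}$ that represent a functional as
$\Lambda=\int d\Gamma\sum_{2j+|a|+1\le N}y_{ja}\cM_{ja}$ give
$\cD_N^*(\Lambda)\le\int d\Gamma\sum y_{ja}^2$.

\subsection{Convergence}

The limit $\cD_N\uparrow\cD$ does not by itself imply convergence of the duals,
or even that they are finite. We need a reverse inequality. Let $\cN$ be the
operator that multiplies the Hermite component of degree $i$ by $i$. Let $S_N$
be $e^{-\cN/\sqrt N}$ followed by removal of all degrees above $N$.

\medskip\noindent{\bf Lemma 2.}
{\it For every $h\in X$,}
\be
\cD(S_Nh)\le(1+\epsilon_N)^2\,\cD_N(h),\qquad
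\epsilon_N=\sum_{i>N}\sqrt{6i}\,e^{-i/\sqrt N}\longrightarrow0 .
\label{filter}
\ee

\noindent{\it Proof.} We work at one contact. Rotations preserve the Hermite
degree, so $S_N$ commutes with the map $h\mapsto\hat h$. For a polynomial $Z$
odd in $\xi$, put $|Z|_*^2=\av{Z^2/|\xi|}$ and $|Z|_2^2=\av{Z^2}$. By
orthogonality of the $Y_{ja}$,
\be
\sqrt{\muab}\sum_{2j+|a|+1\le N}\cM_{ja}(h)^2
=\sup_{\deg Z\le N}\frac{\av{\hat hZ}^2}{|Z|_*^2}.
\ee
The same holds for the full sum, with no restriction on the degree. Since
$\av{(S_N\hat h)Z}=\av{\hat h\,S_NZ}$, it suffices to show that
$|S_NZ|_*\le(1+\epsilon_N)|Z|_*$.

First, $e^{-t\cN}$ does not increase $|\cdot|_*$. Write $e^{-t\cN}Z=\xi Y$ and
denote $\partial_\xi$ by a prime. Since $-\cN$ is the Ornstein--Uhlenbeck
operator,
\[
\partial_tY=\bigl[Y''+(\xi^{-1}-\xi)Y'\bigr]+\xi^{-1}Y'-Y
+(\nabla_\chi^2-\chi\cdot\nabla_\chi)Y .
\]
Integration by parts gives
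\[
\frac12\frac{d}{dt}\av{|\xi|Y^2}
=-\av{|\xi|(Y'^2+|\nabla_\chi Y|^2+Y^2)}+\av{\sgn(\xi)YY'} .
\]
The last term equals
$\frac12\av{|\xi|Y^2}-(2\pi)^{-1/2}\av{Y(0,\chi)^2}$, so the derivative is not
positive.

Second, let $V$ be the Hermite component of $Z$ of degree $i\ge1$. The
three-term recurrence gives $|\xi V|_2\le3\sqrt i\,|V|_2$. For $Y=V/\xi$ we have
$\av{Y^2}=\av{V^2}-2\av{VY'}$ and $|Y'|_2\le\sqrt{i-1}\,|Y|_2$, whence
$|V/\xi|_2\le2\sqrt i\,|V|_2$. The Cauchy--Schwarz inequality now yields
\[
|V|_2^2=\av{ZV}\le|Z|_*\av{|\xi|V^2}^{1/2}\le|Z|_*(3\sqrt i)^{1/2}|V|_2,
\qquad |V|_*^2\le2\sqrt i\,|V|_2^2 .
\]
Thus $|V|_*\le\sqrt{6i}\,|Z|_*$. The components removed from $e^{-\cN/\sqrt N}Z$
have total norm at most $\epsilon_N|Z|_*$, which proves the claim.
\hfill$\square$

\medskip\noindent{\it Proof of Theorem 1.}
The inequalities between $K_N^\pm$, $K_{N+1}^\pm$ and $K$ follow from
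Eqs.~(\ref{principle}) and (\ref{order}), because the trial spaces are nested.

Let $\Lambda$ be a bounded functional that depends only on moments of degree at
most $i$, with $\Lambda(p_0)=0$. For $N\ge i$ we can write
$\Lambda(h)=\Lambda_N(S_Nh)$, where $\Lambda_N$ is obtained by multiplying the
part of $\Lambda$ of degree $l$ by $e^{l/\sqrt N}$. Then $\Lambda_N(p_0)=0$ and
$\Lambda_N\to\Lambda$ in norm. Lemmas 1 and 2 give
\be
\cD^*(\Lambda)\le\cD_N^*(\Lambda)\le(1+\epsilon_N)^2\cD^*(\Lambda_N)
\longrightarrow\cD^*(\Lambda).
\label{dualconv}
\ee
In particular $\cD_N^*(\Lambda)$ is finite for $N\ge i$.

It follows that $J_N^-$ is finite on $\cP_N$. If $F\ne0$, then $\ell$ does not
vanish on $\cP_1$, so $F\cdot K_1^-F>0$. Likewise $J_N^+$ is finite at
$\tilde q\in\cQ_N$ whenever the global force balance
$\cA(\tilde q,p_0)=\ell(p_0)$ holds. To satisfy it, take $x_0\in\Sigma_A$ and
let $q^\sharp\in\cQ_1$ equal $v_z\,\vv\cdot(x-x_0)$ for species $A$ and zero for
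the others. By Eq.~(\ref{green}) and convexity,
\[
\cA(q^\sharp,p_0)=m_A^{-1}\oint n_A\,(x-x_0)\cdot\bn>0 .
\]
A multiple of $q^\sharp$ therefore makes $J_1^+$ finite. The functionals
$J_N^\pm$ are jointly quadratic in $F$ and the trial function, so their finite
extreme values are quadratic forms in $F$.

It remains to prove convergence. Let $p+q$ be the exact solution and let
$\varepsilon>0$. In Appendix~\ref{appvar} we show that $\bigcup_N\cP_N$ is dense
in $\cP$ and $\bigcup_N\cQ_N$ is dense in $\cQ$. Hence there is a polynomial
$\tilde p$ with $J^-(\tilde p)>F\cdot KF-\varepsilon$. Next, approximate $q$ by
polynomials. Since $q$ obeys the force balance, we can restore it for the
approximants by adding multiples of $q^\sharp$ that tend to zero. This gives a
polynomial $\tilde q$ with $J^+(\tilde q)<F\cdot KF+\varepsilon$. With
$\tilde p$ and $\tilde q$ fixed, Eq.~(\ref{dualconv}) shows that
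$J_N^-(\tilde p)\to J^-(\tilde p)$ and $J_N^+(\tilde q)\to J^+(\tilde q)$. Both
limits of $F\cdot K_N^\pm F$ are thus within $\varepsilon$ of $F\cdot KF$.
\hfill$\square$

\section{Flow in a slit-like pore}
\label{slit}

\subsection{The lowest equations}

For $N=1$ the lower problem contains the velocities $u_\alpha(x)$ and the
kinetic stresses $n_\alpha\tau_\alpha(x)$, through
$p_\alpha=m_\alpha u_\alpha v_z$ and $q_\alpha=m_\alpha\tau_\alpha v_xv_z$. The
moment $v_yv_z$ decouples by (E2). In this subsection a prime denotes evaluation
at $x'$, and $\lambda_{\alpha\beta}=2\sqrt{2\muab/\pi}$. Gaussian integration
gives
\begin{align*}
\cD(p)&=\int d\Gamma\,\lambda_{\alpha\beta}k_z^2(u_\beta'-u_\alpha)^2,\\
\cA(p,q)&=\sum_\alpha\int dx\,n_\alpha\tau_\alpha\partial_xu_\alpha
+\int d\Gamma\,2\muab k_xk_z^2(u_\beta'-u_\alpha)
\Bigl(\frac{\tau_\alpha}{m_\alpha}+\frac{\tau_\beta'}{m_\beta}\Bigr),\\
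\cD_2(q)&=\frac\pi4\int d\Gamma\,\lambda_{\alpha\beta}
\Bigl[(k_x^2+k_z^2-4k_x^2k_z^2)
\Bigl(\frac{\tau_\alpha^2}{m_\alpha}+\frac{\tau_\beta'^2}{m_\beta}\Bigr)
+4k_x^2k_z^2\frac{(\tau_\alpha-\tau_\beta')^2}{m_\alpha+m_\beta}\Bigr].
\end{align*}
Stationarity of $2\ell(p)-\cD(p)-\cW(p)+2\cA(p,q)+\cD_2(q)$ yields the momentum
balance
\be
\partial_x(n_\alpha\tau_\alpha)=n_\alpha F_\alpha
+\sum_\beta\sab^2\int d\bk\,\rab k_z^2
\Bigl[\lambda_{\alpha\beta}(u_\beta'-u_\alpha)
-2\muab k_x\Bigl(\frac{\tau_\alpha}{m_\alpha}
+\frac{\tau_\beta'}{m_\beta}\Bigr)\Bigr]
\label{momentum}
\ee
and the constitutive equation
\begin{align}
&n_\alpha\partial_xu_\alpha+\sum_\beta\sab^2\int d\bk\,\rab
\frac{2\muab}{m_\alpha}k_xk_z^2(u_\beta'-u_\alpha)\nonumber\\
&\quad=-\frac\pi4\sum_\beta\sab^2\int d\bk\,\rab\lambda_{\alpha\beta}
\Bigl[(k_x^2+k_z^2-4k_x^2k_z^2)\frac{\tau_\alpha}{m_\alpha}
+4k_x^2k_z^2\frac{\tau_\alpha-\tau_\beta'}{m_\alpha+m_\beta}\Bigr].
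\label{stress}
\end{align}
The wall condition is
$\tau_\alpha\hat n_x=\kappa_\alpha\sqrt{2m_\alpha/\pi}\,u_\alpha$. The flow
rates of this system are $K_1^-F$.

The term $\lambda_{\alpha\beta}(u_\beta'-u_\alpha)$ in Eq.~(\ref{momentum}) is
exactly the sum of the drag and viscous forces of MM. The next term is the
collisional transfer caused by the kinetic stress, which a local Maxwellian
cannot describe. Equation (\ref{stress}) replaces the adjustable kinetic
viscosity $n_\alpha/\omega$.

If $\pi/4$ is replaced by $1$, the system becomes the ordinary Galerkin closure.
As a check, for a uniform pure fluid it then gives the viscosity
\be
\eta=\frac4{15}\sqrt{\pi m}\,n^2\sigma^4g
+\frac5{16\sigma^2g}\sqrt{\frac m\pi}\Bigl(1+\frac{4\pi}{15}n\sigma^3g\Bigr)^2 .
\ee
This is Enskog's first approximation, and its first term is the collisional
viscosity of MM. Let $K^{\rm Gal}$ be the permeability of the Galerkin closure.
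The quadratic part of $J_1^-$ is at most $4/\pi$ times its Galerkin counterpart
in magnitude. Hence $K\ge K_1^-\ge(\pi/4)K^{\rm Gal}$ for every width,
composition and packing fraction.

\subsection{Permeability at the sieving threshold}

Let $B$ be strictly the largest of at least two species, and let the slit have
width $\sigma_{BB}+\delta$, so that $\Sigma_B=(-\delta/2,\delta/2)$. The toy
model of MM gives $K_{BB}\propto\delta^3$ as $\delta\to0$. The RET behaves
differently.

\medskip\noindent{\bf Theorem 2.}
{\it Let $\delta\to0$ at fixed masses, diameters and $\kappa_\alpha$. Suppose
that the bounds in {\rm(E1)} are uniform, that $\rab$ is uniformly Lipschitz in
$x$, and that the equilibrium state is symmetric about the midplane. Then,
restoring $k_BT$,}
\be
K_{BB}=\frac{n_B(0)\,\delta^2}{\sqrt{2\pi m_Bk_BT}}\times
\begin{cases}
\kappa_B^{-1}\ln(\sigma_{BB}/\delta)+O(1),&\kappa_B<\infty,\\[2pt]
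7\zeta(3)/\pi^2+o(1),&\kappa_B=\infty.
\end{cases}
\label{sieve}
\ee

The leading mobility per particle, $K_{BB}/(n_B\delta)$, is independent of the
density, masses and sizes of the other species. The logarithm is of the kind
found by Fuchs for electrons in thin films \cite{Fuchs}, and the trial solution
below is of his type. The content of the theorem is that the rest of the Enskog
operator does not contribute at this order, however dense the mixture.

\medskip\noindent{\it Proof.} Introduce the collision frequency
\[
\nu(x,\vv)=\frac1{n_B}\sum_\beta\sigma_{B\beta}^2\int d\bk\,\rho_{B\beta}
\av{|s|\Theta(-s)}_\ww ,\qquad \nu_0(\vv)=\nu(0,\vv),
\]
where $\Theta$ is the step function. The $B$--$A$ contacts include a fixed band
$|k_x|\le c$. Thus $\nu_0$ is comparable with $1+|\vv|$. It is also uniformly
Lipschitz and even in each component of $\vv$, and
$|\nu-\nu_0|\le C\delta(1+|\vv|)$.

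Take $F_B=1$ and all other forces zero. Let $h^0=p^0+q^0$ vanish for
$\alpha\ne B$ and solve $v_x\partial_xh^0+\nu_0h^0=v_z$ with the wall law
(\ref{wall}). With $y=\nu_0\delta/(2|v_x|)$,
\be
p^0=\frac{v_z}{\nu_0}
\Bigl[1-\frac{\cosh(\nu_0x/v_x)}{\cosh y+\kappa_B^{-1}\sinh y}\Bigr],\qquad
q^0=-\frac{v_x}{\nu_0}\partial_xp^0 .
\label{fuchs}
\ee
Integrating across the gap, we find
\be
\ell(p^0)=n_B(0)\,\delta\,[1+O(\delta)]
\Bigl\langle\frac{v_z^2}{\nu_0}\Phi(y)\Bigr\rangle,\qquad
\Phi(y)=1-\frac{\tanh y}{y(1+\kappa_B^{-1}\tanh y)} .
\label{ell0}
\ee

If $\kappa_B<\infty$, then
$\Phi=\kappa_B^{-1}y\,\Theta(1-y)+O(\min(y^2,1))$. The remainder contributes
$O(\delta)$ to the average. The first term contributes
\[
\frac{\delta}{2\kappa_B}
\Bigl\langle\frac{v_z^2}{|v_x|}\Theta(2|v_x|-\nu_0\delta)\Bigr\rangle
=\frac{\delta\,[\ln(\sigma_{BB}/\delta)+O(1)]}{\kappa_B\sqrt{2\pi m_B}} .
\]

If $\kappa_B=\infty$, then $0\le\Phi\le\min(y^2,1)$. Rescale $v_x$ by $\delta$.
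By dominated convergence we may set $v_x=0$ in $\nu_0$ and in the Maxwellian. On
changing variables to $y$, the frequency $\nu_0$ cancels, and the average is
$\delta(2\pi m_B)^{-1/2}[\int_0^\infty\Phi\,y^{-2}dy+o(1)]$. The expansion
$\tanh y=\sum_{j\ge0}2y/(y^2+a_j^2)$, with $a_j=(j+\frac12)\pi$, gives
\[
\int_0^\infty\frac{y-\tanh y}{y^3}\,dy=\sum_{j\ge0}\frac{\pi}{a_j^3}
=\frac{7\zeta(3)}{\pi^2}.
\]

Thus $\ell(p^0)$ has the form (\ref{sieve}). In Appendix~\ref{appsieve} we prove
\be
|K_{BB}-\ell(p^0)|\le C\delta^{5/4}K_{BB}^{1/2}.
\label{remainder}
\ee
This implies first $K_{BB}=O(\delta^2|\ln\delta|)$ and then
$K_{BB}-\ell(p^0)=o(\delta^2)$.\hfill$\square$

\section{Conclusions and perspectives}
\label{conclusions}

The self-consistent forces of MM are part of the first member of a convergent
scheme. Two finite systems of moment equations enclose the permeability matrix
of the full RET, and the distance between them can be made arbitrarily small.
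The construction rests on two properties of hard-sphere collisions. The
reversible part maps polynomials to polynomials, and the dissipative part is the
sum of squares (\ref{squares}). Near the sieving threshold we have also found
the exact asymptotic permeability of the large species, which exceeds the
Poiseuille estimate by a diverging factor.

The bounds refer to the RET with the equilibrium input supplied to it. They do
not account for errors in that input, or for the velocity correlations that the
RET neglects. We have not proved a rate of convergence, and we have not
evaluated the hierarchies numerically. The model of MM also applies to
situations that our theorems do not cover, and these suggest three extensions:

a) attractive tails and soft wall potentials, which preserve polynomials but
bend the free trajectories;

b) pores of varying width, where the density responds at first order;

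c) unsteady and strongly driven flows.

\appendix

\section{Coercivity of the dissipation}
\label{appgap}

We prove Lemma 1 in five steps, using only contacts with species $A$.

{\it 1. Directions.} For each $\alpha$ and each $x$ in the closure of
$\Sigma_A$, some $\bk$ has $x+\sigma_{\alpha A}\bk_\perp\in\Sigma_A$. This
remains true for nearby $x$ and $\bk$. By compactness there are finitely many
spherical caps such that, for every $x\in\Sigma_\alpha$, all directions in one
of them give $\alpha$--$A$ contacts. An overbar denotes the average over such a
cap.

{\it 2. One contact.} Let $\Pi$ be the conditional Maxwellian average at fixed
$v_n=\bk\cdot\vv$, and $\Pi'$ the one at fixed tangential velocity $\vv_t$. Put
$R=(1-\Pi)(1-\Pi')$. We claim that
\be
\av{|s|\hat h_-^2}\ge c\,\av{(1+|v_n|)(Rh_\alpha)^2}.
\label{onecontact}
\ee
Average $\hat h$ over $\ww_t$, and subtract from the result its average over
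$\vv_t$. This orthogonal projection commutes with $|s|$ and with the collision,
and it sends $\hat h$ to $Y=(1-\Pi)h_\alpha$. Hence
$\av{|s|\hat h_-^2}\ge\av{|s|Y_-^2}$. At fixed $\vv_t$,
\[
2\av{|s|Y_-^2}=\av{|s|Y(v_n)^2}-\av{|s|Y(v_n)Y(\bk\cdot\bar\vv)}.
\]
The first term is comparable with $\av{(1+|v_n|)Y^2}$. The second is a
Hilbert--Schmidt form, because $(v_n,\bk\cdot\bar\vv)$ is a Gaussian pair with
correlation $(m_\alpha-m_\beta)/(m_\alpha+m_\beta)\in(-1,1)$ and $s$ is linear
in this pair. The whole form is non-negative and vanishes only on constants. As
a compact perturbation of a coercive form, it is coercive modulo constants. This
proves Eq.~(\ref{onecontact}).

{\it 3. Average over a cap.} On functions of zero mean, $R=1-\Pi-\Pi'$. Hermite
polynomials of degree $j$ correspond to symmetric tensors. On these, $\Pi$ and
$\Pi'$ act as $P^{\otimes j}$, with $P=\bk\bk$ and $P=1-\bk\bk$ respectively.
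The cube of the norm of $\overline{P^{\otimes j}}$ is at most the average of
$\|P_1P_2P_3\|^j$ over three independent directions. This tends to zero, since
$\|P_1P_2P_3\|<1$ when the directions are linearly independent. So
$\overline\Pi$ and $\overline{\Pi'}$ are compact, and $\overline R$ has a gap
above its kernel. Averages of conditional expectations are used in a similar way
for the Kac model \cite{CCL}.

The kernel can be found degree by degree. If $Rh=0$ for every $\bk$ in a cap,
each such $\bk$ is an eigenvector of the Hessian of $h$. The Hessian is then a
scalar function times the identity, and equality of mixed derivatives makes this
function constant. Thus $h$ is a combination of $1$, $\vv$ and $\vv^2$, and
being odd in $v_z$ it is a multiple of $v_z$. With
$u_\alpha=\av{v_zh_\alpha}$ and
$h_\alpha^\circ=h_\alpha-m_\alpha u_\alpha v_z$, we conclude that
$\sum_\alpha\int dx\,\av{(h_\alpha^\circ)^2}\le C\cD(h)$.

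{\it 4. The velocity weight.} For any function $\psi(\vv)$, independence of
$v_n$ and $\vv_t$ gives $\av{|v_n|(\Pi'\psi)^2}\le C\av{\psi^2}$. The
Cauchy--Schwarz inequality gives
$(\Pi\psi)^2\le\av{|\vv_t|}\,\Pi(\psi^2/|\vv_t|)$. Since
$\int d\bk\,|v_n|/|\vv_t|=4\pi$, the cap average of $\av{|v_n|(\Pi\psi)^2}$ is
also at most $C\av{\psi^2}$. Finally $\overline{|v_n|}\ge c|\vv|$. Apply these
bounds to $h^\circ=Rh+\Pi h^\circ+\Pi'h^\circ$. Together with
Eq.~(\ref{onecontact}) and step 3, they give $\|h^\circ\|^2\le C\cD(h)$.

{\it 5. The flow velocities.} Since $\cD$ is bounded,
\[
\int d\Gamma\,\lambda_{\alpha\beta}k_z^2[u_\beta(x')-u_\alpha(x)]^2
=\cD(h-h^\circ)\le C\cD(h).
\]
The measure $k_z^2d\bk$ induces a density in $x'$ that is bounded below for
$|x-x'|<\sigma_{AA}/2$. Cover $\Sigma_A$ by a finite chain of overlapping balls
of diameter less than $\sigma_{AA}/2$. The $A$--$A$ contacts control the
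variance of $u_A$ in each ball, and hence $\int(u_A-U)^2dx\le C\cD(h)$. Every
ball of radius $\sigma_{AA}/2$ centered in $\Sigma_A$ meets $\Sigma_A$ in a
volume at least $c$. The $\alpha$--$A$ contacts then give
$\int(u_\alpha-U)^2dx\le C\cD(h)$, which completes the proof.

\section{The variational principles and polynomial approximation}
\label{appvar}

{\it Proof of Proposition 1.} Let $p\in\cP$. By Lemma 1,
$\|p-Up_0\|^2\le C\cE(p)$. We also have $\|\cA(p,\cdot)\|^2\le C\cE(p)$ and
$\cA(p,\cdot)=\cA(p-Up_0,\cdot)$. By Eq.~(\ref{forms}), $\cE(p)$ therefore
controls the part of the norm of $G$ that contains $\vv\cdot\nabla p$. Now
integrate $\vv\cdot\nabla p_A$ along chords from the wall, for velocities with
$|\vv_\perp|>1$ and $|\vv|<2$. This bounds the integral of $p_A^2$ over that set
by $C\cE(p)$, so $U^2\le C\cE(p)$. Hence $\cE$ is equivalent to the squared norm
of the Hilbert space $\cP$. In particular
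\be
\|p\|^2\le C\cE(p),
\label{stability}
\ee
where $C$ depends only on $\kappa_A$ and on the data listed in Lemma 1.

By the Riesz theorem there is a unique $p\in\cP$ with $\cE(p,\cdot)=\ell$. It
maximizes $J^-$, and $J^-(p)=\ell(p)=\cE(p)$. Since $U$ vanishes on even
functions, Lemma 1 gives a unique even $q\in X$ with
$\cD(q,\cdot)=-\cA(p,\cdot)$. This is Eq.~(\ref{ret}) for even test functions.
The equation for $p$ becomes
\be
\cD(p,\psi)+\cW(p,\psi)-\cA(\psi,q)=\ell(\psi),\qquad\psi\in\cP .
\label{euler}
\ee
Taking $\psi$ with compact support and using Eq.~(\ref{bgyweak}), we find that
$q\in G$ and that Eq.~(\ref{ret}) holds for odd test functions. Next take $\psi$
supported on chords of length at least $\varepsilon$, with
$|\vv_\perp|>\varepsilon$ and $|\vv|<1/\varepsilon$. Then Eq.~(\ref{euler})
reduces to $\cW(p,\psi)=\cB(\psi,q)$. For finite $\kappa_\alpha$ the end values
of $\psi_\alpha$ are arbitrary up to parity, so the wall law follows, and
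$\cW^*(q)=\cW(p)$. Conversely, by Eq.~(\ref{green}) any solution satisfies
Eq.~(\ref{euler}), which proves uniqueness.

If $\tilde p$ is the solution for a second force $\tilde F$, then
$\tilde F\cdot KF=\cE(\tilde p,p)$. Thus $K$ is symmetric and positive definite.

For any $\tilde q\in\cQ$, choosing $h=-\tilde q$ in Eq.~(\ref{dual}) gives
$-\cD^*(\cA(p,\cdot))\le2\cA(p,\tilde q)+\cD(\tilde q)$. By Green's formula,
\[
J^-(p)\le\cD(\tilde q)+[2\cB(p,\tilde q)-\cW(p)]
+[2\ell(p)-2\cA(\tilde q,p)-\cD(p)]\le J^+(\tilde q).
\]
For $\tilde q=q$ we have $\ell-\cA(q,\cdot)=\cD(p,\cdot)$, so
$J^+(q)=\cD(q)+\cW(p)+\cD(p)=\cE(p)$. \hfill$\square$

\medskip{\it Density of polynomials.} Fix a species and ignore parity for the
moment. The squared norm of $\cP$ or $\cQ$ is the Maxwellian average of squared
norms $\|h(\cdot,\vv)\|_\vv^2$ of Hilbert spaces $X_\vv$ of functions of $x$.
They satisfy $\|a\|_\vv^2\le C(1+|\vv|)\|a\|_{H^1}^2$. When $p$ must vanish on
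the wall, $H^1$ is to be read as $H_0^1$.

For $\vv_\perp\ne0$, $H^1$ is dense in $X_\vv$. For $d=1$ the two spaces
coincide. For $d=2$, label the chords parallel to $\vv_\perp$ by their offset
$b$, and cut the function off to a compact subinterval of offsets. The error
tends to zero by dominated convergence. On that subinterval, convexity implies
that the chord lengths are bounded below and the end points are Lipschitz in
$b$. Rescaling each chord to $(0,1)$ identifies the space with
$L^2(db;H^1(0,1))$. Smooth functions with compact support in $b$ are dense
there, and they pull back to Lipschitz functions. Zero end values can be
preserved throughout.

Now let $h$ be orthogonal to all products $a(x)P(\vv)$ with $a\in H^1$ and $P$ a
polynomial. The scalar product of $h(\cdot,\vv)$ with $a$ in $X_\vv$ is a
function of $\vv$ in $L^{3/2}(\phi_\alpha d\vv)$ whose moments all vanish. The
Fourier transform of its product with $\phi_\alpha$ is entire and has zero
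Taylor series, so the function vanishes almost everywhere. Letting $a$ run over
a countable dense set gives $h=0$. Symmetrization in $\vv$ then restores the
required parities.

\section{The remainder near the sieving threshold}
\label{appsieve}

We prove Eq.~(\ref{remainder}). The constants in Lemma 1 and
Eq.~(\ref{stability}) are uniform as $\delta\to0$. Indeed, their proofs use only
the geometry of $\Sigma_A$, whose width tends to
$\sigma_{BB}-\sigma_{AA}>0$. From Eq.~(\ref{fuchs}),
\be
|h^0|\le C|v_z|\min(1,\delta/|v_x|),\qquad \|h^0\|\le C\delta .
\ee
The collision part of $\cA+\cD$ can be written as
\[
\sum_{\alpha\beta}\sab^2\int dx\,d\bk\,\rab
\bigl\langle|s|\Theta(-s)
[h_\alpha(x,\vv)+h_\beta(x',\ww)-h_\alpha(x,\bar\vv)-h_\beta(x',\bar\ww)]
\,\psi_\alpha(x,\vv)\bigr\rangle .
\]
The residual $\Lambda=\cA(h^0,\cdot)+\cD(h^0,\cdot)-\ell$ thus has three parts.

(i) The first term in the bracket combines with streaming and with $\ell$ to
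give $((\nu-\nu_0)h^0,\psi)$. This is at most $C\delta^2\|\psi\|$.

(ii) The second and fourth terms require $x'\in\Sigma_B$. At fixed $x$ this
confines $\bk$ to a set of measure $O(\delta)$. By the Cauchy--Schwarz
inequality and the invariance of the measure under collisions, they are at most
$C\delta^{1/2}\|h^0\|\,\|\psi\|\le C\delta^{3/2}\|\psi\|$.

(iii) In the third term, at fixed $\vv$ and $\bk$, the component $\bar v_x$ is
Gaussian with density at most $C/|k_x|$. H\"older's inequality with exponents
$4$ and $4/3$ gives
\[
\av{|s|\,|h^0(x,\bar\vv)|}_\ww\le C(1+|\vv|)^2(\delta/|k_x|)^{3/4}.
\]
This is integrable over $\bk$. Since $x$ ranges over a length $\delta$, the term
is at most $C\delta^{5/4}\|\psi\|$.

Hence $\|\Lambda\|\le C\delta^{5/4}$. Let $\Lambda_{\rm e}$ be the part of
$\Lambda$ that acts on even functions, so that
$\cA(p^0,\cdot)=\Lambda_{\rm e}-\cD(q^0,\cdot)$. Since $h^0$ obeys the wall law,
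Green's formula gives, for $\psi\in\cP$,
\[
\cE(p^0-p,\psi)=\cE(p^0,\psi)-\ell(\psi)
=\Lambda(\psi)+\cD^*\bigl(\Lambda_{\rm e},\cA(\psi,\cdot)\bigr).
\]
By Lemma 1 and Eq.~(\ref{stability}), the right-hand side is at most
$C\|\Lambda\|\cE(\psi)^{1/2}$. Therefore $\cE(p^0-p)^{1/2}\le C\delta^{5/4}$.
Finally,
\[
|\ell(p^0)-K_{BB}|=|\cE(p,p^0-p)|\le K_{BB}^{1/2}\,\cE(p^0-p)^{1/2},
\]
which is Eq.~(\ref{remainder}).

\end{document}
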